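# Sampling lattice paths and orthant walks in optimal time with two extra random bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacher's samplers for Motzkin and Schröder paths use $(1+o(1))H$ bits of randomness, where $H$ is the entropy of the output. They access each step $5/4$ times on average for positive paths and $7/4$ times for excursions. We give an exact sampler that writes each step once and never reads it back. On average it uses at most $H+2+o(1)$ fair bits and $O(n/\log n)$ word operations, preprocessing included. The running time and the constant 2 are optimal. The result holds for every nondegenerate finite step set with rational weights, in an orthant of any dimension and with any drift.

## 1. Introduction

### 1.1 Previous results

An exact sampler for a law $\mu$ reads at least $H(\mu)$ fair bits on average. Knuth and Yao [17] showed that $H(\mu)+2$ bits suffice if running time is ignored. We ask whether this bound is compatible with optimal running time for lattice paths.

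**Dimension one.** The *time factor* of a sampler is the number of path steps it reads or writes, divided by the number of steps of its output. The Florentine algorithms [6] have mean time factor 2 and use about $2H$ bits.

For Motzkin and Schröder paths, Bacher's main theorem [1] gives mean time factors $5/4$ (positive paths) and $7/4$ (excursions), with $(1+o(1))H$ bits. In his model an ideal die is available and is charged at its entropy. His work builds on samplers for trees and $m$-Dyck paths [2, 3]; for binary trees, the excess over the entropy in [3] is $\Theta(\log^2n)$ bits.

Sportiello [19] samples irreducible context-free structures in linear time. Banderier and Wallner [5] output paths as a stream at cost $O(n^{3/2})$. Bodini and Durand [7] sample words with prescribed letter counts using $(1+O(1/\log n))H$ fair bits and $O(n)$ bit operations. They note that the best time bound they know for $H+2$ bits is a polylogarithmic factor above linear.

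**Higher dimensions.** In the quadrant, the recursive method takes $\Theta(n^3)$ arithmetic operations [18]. Anticipated rejection handles zero-drift walks with a free endpoint [4], and special families have dedicated samplers [8]. For negative drift, Lumbroso, Mishna and Ponty [18] use rejection from a half-plane. This takes $\Theta(n^{r-3/2})$ trials, with $3.3<r<7.5$ for small steps. I know of no earlier linear-time exact sampler for general quadrant walks or excursions.

**Generic methods.** Given the successive conditional distributions, the interval algorithm [16] loses at most 3 bits, but it works with numbers of linear size. Randomness recycling [12, 13] keeps a small state. In particular, Draper, Harris and Saad [12] lose $O(\log n)$ bits with a state of $O(\log n)$ bits. These methods do not supply the conditional distributions.

### 1.2 The new result

A *model* consists of a dimension $d\ge1$ and a finite alphabet $S$ of steps. Each $s\in S$ has:

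- an integer length $\ell_s\ge1$;
- a displacement $\Delta_s\in\mathbb Z^d$;
- a rational weight $w_s>0$;
- a threshold $t_s\in\mathbb N^d$ with $t_s+\Delta_s\in\mathbb N^d$.

The step $s$ may be taken from $x$ if $x\ge t_s$ coordinatewise. The default choice $t_s=\max(0,-\Delta_s)$ simply confines the walk to $\mathbb N^d$. We extend $\ell$ and $\Delta$ additively to words and to vectors of letter counts, and $w$ multiplicatively.

A word is *legal from $x$* if its steps can be taken in turn starting at $x$. A *meander* (positive path) is a word legal from $0$. An *excursion* is a meander ending at $0$. Writing $\mathbf 1=(1,\dots,1)$, we assume:

- **(H1)** No closed half-space with $0$ on its boundary contains all the $\Delta_s$.
- **(H2)** For every $r$, some meander ends at a point $\ge r\mathbf 1$. When sampling excursions, we also require that for every $r$ some legal word leads from a point $\ge r\mathbf 1$ to $0$.

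For $d=1$ with default thresholds, these conditions say only that there is an up step and a down step. The setting includes Dyck, $m$-Dyck, Motzkin, rationally weighted Motzkin and Schröder paths. Little Schröder paths are obtained by giving the flat step threshold 1. For $d=2$ it includes the simple, Kreweras, Gessel and tandem walks, with any positive rational weights.

Fix one of the two classes, meanders or excursions. Call $n$ *admissible* if the class contains a word of length $n$. Let $\mu_n$ be the law proportional to $w$ on these words.

We use a word RAM with $\Theta(\log n)$-bit words and the usual arithmetic. One instruction can append a word of packed letters to the output, or fetch up to a word of fair bits. Every fetched bit is counted. Bit operations are counted in the bit-RAM of [7], where an addition or a table access on $O(\log n)$ bits costs $O(\log n)$.

**Theorem 1.** *Fix a model satisfying (H1) and (H2), and constants $\varepsilon,A>0$. There is an algorithm that, given an admissible $n$, outputs a word with law exactly $\mu_n$ and has the following properties.*

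1. *It writes the output once, from left to right, and never reads it. Its time factor is therefore exactly $1$.*
2. *It reads at most $H(\mu_n)+2+O(n^{-A})$ fair bits on average.*
3. *It performs $O(n/\log n)$ word operations on average, preprocessing included. It can be implemented with $O(n)$ bit operations on average.*
4. *With probability $1-O(n^{-A})$, it uses $O(n^\varepsilon)$ working memory.*

For Motzkin and Schröder paths the comparison is as follows.

| | Bacher [1] | Theorem 1 |
|---|---|---|
| Mean time factor, positive paths | $5/4$ | $1$ |
| Mean time factor, excursions | $7/4$ | $1$ |
| Randomness | $(1+o(1))H$, ideal dice | $H+2+o(1)$ fair bits |
| Word operations | $\Theta(n)$ | $O(n/\log n)$ |
| Read–write memory | the whole path | $O(n^\varepsilon)$ |

The time factor ignores arithmetic, whereas item 3 counts all the work. Section 6 shows that item 3 is optimal and that the constant 2 cannot be lowered. The hidden constants are large and depend on the model; I make no claim about practical speed.

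### 1.3 Method

We draw the path from left to right with its true conditional probabilities. The main new ingredient is Theorem 5, which computes the completion weights behind these probabilities to any inverse-polynomial accuracy in time $n^\eta$, for any $\eta>0$. It uses no generating function. Local polynomial approximation then reduces the cost to $O(1)$ per block of $\Theta(\log n)$ steps.

Several ideas are borrowed:

- The exponential tilt is the one used for cones by Garbit and Raschel [15].
- Repeated squaring of a compressed evolution operator appears in [14].
- Approximate arithmetic with an exact fallback is due to Denise and Zimmermann [10].
- The uniform integer state and its inward rounding follow [12, 13, 16].
- Guide tables are due to Chen and Asau [9].
- The last phase adapts the Knuth–Yao tree [17].

## 2. Probabilistic estimates

Throughout, $|\cdot|$ is the maximum norm on vectors, $\log$ is binary, and $n$ is large. Constants may depend on the model and on fixed parameters. A quantity is *negligible* if it is $O(n^{-a})$ for every $a$, uniformly in the other variables. Let $\ell_*=\max_s\ell_s$, and let $t_*$ be the largest entry of any threshold.

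### 2.1 Tilting

For $\theta\in\mathbb R^d$, define $\lambda=\lambda(\theta)$ by requiring that the numbers
$$p_s=w_s\,e^{\theta\cdot\Delta_s-\lambda\ell_s}$$
sum to 1. The function $\lambda$ is smooth, with gradient $v=\sum p_s\Delta_s/\sum p_s\ell_s$. Since $\lambda\ell_s\ge\ln w_s+\theta\cdot\Delta_s$ for every $s$, (H1) implies that $\lambda\to\infty$ as $|\theta|\to\infty$.

For excursions, minimize $\lambda$ over $\mathbb R^d$, which gives $v=0$. For meanders, minimize over $\theta\ge0$, which gives $v\ge0$ and $\theta_iv_i=0$ for all $i$. In either case these conditions form a solvable semialgebraic system over $\mathbb Q$ in the unknowns $e^{\theta_i}$ and $e^{-\lambda}$. We fix a real algebraic solution. The resulting constants can be computed to $b$ bits in time polynomial in $b$.

Put $\kappa_i=e^{-\theta_i}$ for meanders and $\kappa_i=0$ for excursions. Let $g(y)=\prod_i\kappa_i^{y_i}$, with $0^0=1$. In both cases
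$$v\ge0,\qquad 0\le\kappa_i\le1,\qquad v_i>0\ \Rightarrow\ \kappa_i=1 .$$

Let $\mathbb P$ be the law of independent letters with distribution $p$, and extend $p$ multiplicatively to words. Let $G_m(x,y)$ be the total $p$-weight of legal words of length $m$ from $x$ to $y$; it is $0$ unless $x,y\in\mathbb N^d$. Put
$$Z(m,x)=\sum_{y\in\mathbb N^d}G_m(x,y)g(y).$$
The words of length $m$ form a prefix-free set, so their total $p$-weight is at most 1. Hence
$$\sum_yG_m(x,y)\le1,\qquad\sum_xG_m(x,y)\le1,\qquad 0\le Z\le1. \tag{1}$$
For a meander $\omega$ of length $n$ we have $\mu_n(\omega)=p(\omega)g(\Delta(\omega))/Z(n,0)$.

A *state* $\xi=(m,x)$ records the remaining length and the position. Write $\xi u=(m-\ell(u),\,x+\Delta(u))$. If $m\ge k\ell_*$, then $Z(\xi)$ is the sum of $p(u)Z(\xi u)$ over the legal $u\in S^k$. Under $\mu_n$, given a prefix leading to $\xi$, the next $k$ letters have law
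$$\pi_\xi(u)=\mathbb 1[u\text{ legal from }x]\;p(u)\,\frac{Z(\xi u)}{Z(\xi)}. \tag{2}$$

We use two standard facts.

**(F1)** The vector $\Delta(u)-\ell(u)v$ is a sum of bounded centred increments. By Hoeffding's inequality, the $\mathbb P$-probability that some prefix $u$ with at most $k$ letters has $|\Delta(u)-\ell(u)v|\ge r$ is at most $2dk\,e^{-cr^2/k}$.

**(F2)** For fixed $K$ and $0<a<1$, the $K$-th difference of the mass function of $\mathrm{Bin}(k,a)$ has $\ell^1$-norm $O((k+1)^{-K/2})$. For $K=1$ this norm is twice the largest mass, by unimodality. For general $K$, write the law as a convolution of $K$ binomials with at least $\lfloor k/K\rfloor$ trials each.

### 2.2 A polynomial lower bound

Much sharper estimates are known in many cases [11]. We give a direct proof that covers all our models.

**Lemma 2.** *There is a constant $A_0$ such that $Z(n,0)\ge n^{-A_0}$ for all large admissible $n$. In particular,*
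$$\mu_n(\omega)\le n^{A_0}p(\omega). \tag{3}$$

*Proof.* Let $Y(j)\in\mathbb N^S$ be the count vector of the first $j$ letters.

*Step 1: one segment.* Given $Y(k)$, the first $k$ letters are in uniformly random order. For each $s$, the sequence $(Y_s(j)-\frac jkY_s(k))/(k-j)$, $j<k$, is then a martingale, and its numerator has variance at most $j/4$. Apply Kolmogorov's inequality for $j\le k/2$, both to the word and to its reversal. With conditional probability at least $1/2$,
$$|Y(j)-\tfrac jkY(k)|\le C_0\sqrt k\quad\text{for all }j\le k,\qquad C_0=\sqrt{2|S|}. \tag{4}$$

By Stirling's formula, each integer vector with sum $k$ within $O(\sqrt k)$ of $kp$ has probability $\Omega(k^{-(|S|-1)/2})$. Summing over a ball gives the following statement.

$(*)$ For every $C$ there is $c>0$ with this property. If $k$ is large and $b\in\mathbb R^S$ has sum $k$ and $|b-kp|\le C\sqrt k$, then with probability at least $c$ both (4) and $|Y(k)-b|\le\sqrt k$ hold.

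*Step 2: chaining.* We claim that there are constants $r_0,A_1$ with the following property. Let $k$ be large, and let $a\in\mathbb N^S$ have sum $k$ and satisfy $|a-kp|\le\sqrt k$. Put $X(j)=Y(j)-\frac jka$. Then
$$\mathbb P\big(X(k)=0,\ \ \Delta(X(j))\ge-r_0\mathbf 1\text{ for all }j\le k\big)\ge k^{-A_1}. \tag{5}$$

By (H1), the $\Delta_s$ affinely span $\mathbb R^d$. So some $b_0\in\mathbb R^S$ has sum $0$ and $\Delta(b_0)=\mathbf 1$. Put $C_1=\sum_s|\Delta_s|$ and $\gamma=C_1(1+3C_0)$, and let $k_0$ be a large constant.

Cut the $k$ letters into $I=O(\log k)$ segments of sizes $k_1,\dots,k_I\ge k_0$, with $k_1=k_I=k_0$ and consecutive sizes within a factor 9. This is done by doubling the sizes from both ends and leaving one middle segment.

For each $i<I$, require that segment $i$ satisfy (4), with $k_i$ in place of $k$, and that $|X-\gamma\sqrt{k_i}\,b_0|\le\sqrt{k_i}$ at its end. Given the earlier requirements, the target count vector for this segment is within $C\sqrt{k_i}$ of $k_ip$, where $C$ does not depend on $k_0$. By $(*)$, each requirement has conditional probability at least $c$.

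In the last segment, require the counts that make $X(k)=0$. They form an integer vector within $C\sqrt{k_0}$ of $k_0p$, so they are nonnegative. They occur with probability at least $(\min_sp_s)^{k_0}$. All the requirements together therefore have probability at least $k^{-A_1}$.

On this event, throughout a segment $1<i<I$, every coordinate of $\Delta(X)$ is at least
$$\big((\gamma-C_1)/3-C_1C_0\big)\sqrt{k_i}=0.$$
In the first and last segments, $|X|\le k_0$. This proves (5) with $r_0=C_1k_0$.

*Step 3: the endpoints.* Let $\Phi$ be an integer linear map on $\mathbb Z^S$. For $\zeta\in\Phi(\mathbb Z^S)$ and $b\in\mathbb R^S$, there is $a\in\mathbb Z^S$ with
$$\Phi(a)=\zeta,\qquad|a-b|\le C_\Phi(1+|\zeta-\Phi(b)|).$$
Indeed, round $b$, then correct it using a linear section of $\Phi$ over the free abelian group $\Phi(\mathbb Z^S)$. Below we take $b=n'p/\sum_sp_s\ell_s$ with $n'=n-O(1)$, and obtain $a=b+O(1)$. Such an $a$ satisfies the hypothesis of Step 2.

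For excursions, use (H2) to fix legal words $\sigma$ from $0$ to $x$ and $\tau$ from $x'$ to $0$, with $x,x'\ge(r_0+t_*)\mathbf 1$. Take $\Phi=(\ell,\Delta)$, $n'=n-\ell(\sigma\tau)$ and $\zeta=(n',x'-x)$. Since $n$ is admissible, $\zeta=(n,0)-\Phi(\sigma\tau)$ lies in the image of $\Phi$. Every word $u$ in the event (5), started at $x$, stays $\ge t_*\mathbf 1$ and ends at $x'$. So $\sigma u\tau$ is an excursion of length $n$.

For meanders, take $\Phi=\ell$. Fix a meander $\sigma$ ending at $x\ge(r_0+t_*+C_1C_\Phi)\mathbf 1$, and let $\zeta=n'=n-\ell(\sigma)$. Then $|\Delta(a)-n'v|\le C_1C_\Phi$. Since $v\ge0$, the word $\sigma u$ is a meander for every $u$ in the event (5). Its final coordinate $i$ is bounded whenever $\kappa_i<1$, so $g$ at its endpoint is bounded below.

In both cases $Z(n,0)=\Omega(n^{-A_1})$. ∎

### 2.3 The boundary and the interior

**Lemma 3.** *For $1\le h\le n$, the expected number of times a $\mu_n$-path has a coordinate smaller than $h$ is $O(h\sqrt n\log^2n)$.*

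*Proof.* Fix a coordinate. By (H1), its increments under $\mathbb P$ are not constant. So after $j$ letters it takes any given value with probability $O((j+1)^{-1/2})$, by the Kolmogorov–Rogozin inequality. From any starting point, the expected number of visits to $[0,h)$ within $n$ letters is thus at most an integer $U=O(h\sqrt n)$.

By Markov's inequality and the strong Markov property, more than $2Uj$ visits occur with probability at most $2^{-j}$. Take $j=\lceil\log^2n\rceil$ and apply (3). ∎

Define commuting operators by $E_sf(\xi)=f(\xi s)$ and $D_s=E_s-\mathrm{Id}$. For $\alpha\in\mathbb N^S$, write $\|\alpha\|=\sum_s\alpha_s$, $D^\alpha=\prod_sD_s^{\alpha_s}$ and $\binom a\alpha=\prod_s\binom{a_s}{\alpha_s}$.

**Lemma 4.** *Fix $K\ge1$ and let $h$ be large. Let $\xi=(m,x)$ with $m\ge h$ and $x\ge h\mathbf 1$. If $u$ has $k\le\sqrt h$ letters and count vector $a$, then*
$$Z(\xi u)=\sum_{\|\alpha\|<K}\binom a\alpha D^\alpha Z(\xi)+O\big((k/\sqrt h)^K\big).$$

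*Proof.* Extend $Z$ by zero to $\mathbb Z^{d+1}$, and let $Q=\frac12(\mathrm{Id}+\sum_sp_sE_s)$ be the operator of the lazy walk.

On bounded functions, $D_sQ^j$ has norm $O(j^{-1/2})$. To see this, condition on those of the $j$ moves that are neither idle nor equal to $s$. At least $j/4$ moves remain, except with exponentially small probability. The number of $s$ among them is binomial, so (F2) applies.

We have $QZ=Z$ at every state with $m\ge\ell_*$ and $x\ge t_*\mathbf 1$. Take $j=\lfloor ch\rfloor$ with $c$ small. Then $Z=Q^{Kj}Z$ at every state whose $d+1$ entries are all at least $h/2$. Pairing each difference with one factor $Q^j$ gives $D_{s_1}\cdots D_{s_K}Z=O(h^{-K/2})$ within distance $O(\sqrt h)$ of $\xi$.

Now expand the product of the operators $\mathrm{Id}+D_s$ over the letters of $u$. The terms with fewer than $K$ differences give the stated sum. Group the other terms by the positions of their first $K$ differences. Each of these at most $k^K$ groups sums to a difference of order $K$ at a state within $O(k)$ of $\xi$. ∎

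## 3. Computing $Z$ in time $n^\eta$

**Theorem 5.** *Fix $\eta>0$. Given $n$, $m\le n$ and $x\in\mathbb N^d$ with $|x|=O(n)$, one can deterministically compute $Z(m,x)$ with negligible absolute error in time $O(n^\eta)$.*

Let $L=\lceil n^{\eta'}\rceil$ for a fixed rational $\eta'>0$. It suffices to achieve time $L^{O(1)}$ with an exponent depending only on the model.

### 3.1 Smoothness up to the boundary

By (H1), the $\Delta_s$ span $\mathbb R^d$ and some positive combination of them vanishes. Hence the vectors $(\ell_s,\Delta_s)$ span $\mathbb R^{d+1}$, and the lattice they generate contains $q\mathbb Z^{d+1}$ for some integer $q\ge1$. Put
$$\partial_if(z)=f(z+qe_i)-f(z).$$
The next lemma gives smoothness in coordinate $i$ even when the other coordinates are on the boundary.

**Lemma 6.** *Fix $K$. Let $m\le n$ and $L\le\rho\le\sqrt m$. For $f=G_m(\cdot,y)$ and for $f=G_m(x,\cdot)$,*
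$$\partial_i^Kf(z)=O\big((L/\rho)^K\big)\qquad\text{whenever }z_i\ge\rho .$$

*Proof.* Write $(0,qe_i)$ as an integer combination of the $(\ell_s,\Delta_s)$ and separate the signs. This gives nonempty words $u^+,u^-$ of equal length with $\Delta(u^+)-\Delta(u^-)=qe_i$. Let $r$ bound their numbers of letters.

A random *chunk* consists of $j$ independent letters, with $j$ uniform in $\{1,\dots,r\}$. Let $U$ be the concatenation of $k=\lfloor(\rho/L)^2\rfloor$ independent chunks.

Consider first $f=G_m(\cdot,y)$. Since $kr\ell_*\le m$, for each $z'=z+jqe_i$ with $0\le j\le K$ we have
$$f(z')=\mathbb E\big[\mathbb 1[U\text{ legal from }z']\;G_{m-\ell(U)}(z'+\Delta(U),y)\big].$$
Let $\mathcal E$ be the event that $U$ respects the thresholds in all coordinates other than $i$. It does not depend on $j$. By (F1) and $v_i\ge0$, a threshold in coordinate $i$ is violated with probability $O(ne^{-cL^2})$. We may therefore replace the indicator by $\mathbb 1_{\mathcal E}$ with negligible error.

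Call a chunk *free* if it equals $u^+$ or $u^-$, and both words would respect the thresholds in the coordinates other than $i$ from the position where the chunk starts. Given the past, each chunk is free or violates $\mathcal E$ with probability at least $c_0=\min(p(u^+),p(u^-))/r$. Indeed, either both words respect those thresholds, or drawing one of them violates $\mathcal E$. So the probability that $\mathcal E$ holds with fewer than $c_0k/2$ free chunks is $e^{-\Omega(k)}$.

Exchanging $u^+$ and $u^-$ in a free chunk preserves $\ell(U)$ and the other coordinates at all chunk boundaries. It therefore preserves $\mathcal E$ and the set of free indices. Condition on this set and on the non-free chunks. The free chunks are then independent, and $\Delta(U)$ is a constant plus $qe_i$ times a binomial variable with one trial per free chunk.

Summation by parts, (F2) and $0\le G\le1$ give $\partial_i^Kf(z)=O(k^{-K/2})$. This bound absorbs the negligible error because $k\le n$.

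For $f=G_m(x,\cdot)$, reverse time. The reversed steps have displacements $-\Delta_s$ and thresholds $t_s+\Delta_s$. The sign of the drift was used only to exclude a violation in coordinate $i$. There are three cases.

- If $v_i=0$, the argument applies unchanged.
- If $v_i>0$ and $z_i\ge v_im/2$, then $k\le m/L^2$ chunks cannot cause such a violation, and the argument again applies.
- If $v_i>0$ and $z_i<v_im/2$, all the values $f(z+jqe_i)$ are negligible by (F1), since $x_i\ge0$ and $m\ge L^2$. ∎

### 3.2 A sparse quadrature rule

Fix a nondecreasing $C^\infty$ function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We take the usual one built from $e^{-1/t}$, which is computable in polynomial time. For $1\le M\le n$, put
$$J=\max\big(0,\lfloor\log(\sqrt M/L^2)\rfloor\big),\qquad\Lambda_M=q2^J .$$
For $z\in\mathbb Z$, let $\phi_j(z)=2^j$ if $2^j$ divides $\lfloor z/q\rfloor$, and $\phi_j(z)=0$ otherwise. Let $\chi_j(z)=\chi(z/(2^jL^2))$ for $1\le j\le J$, with $\chi_0=1$ and $\chi_{J+1}=0$. Define on $\mathbb N$
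$$\nu_M=\sum_{j=0}^J(\chi_j-\chi_{j+1})\phi_j=1+\sum_{j=1}^J\chi_j(\phi_j-\phi_{j-1}). \tag{6}$$

The first expression shows that $0\le\nu_M\le2^J$. Call the points of its support *nodes*. Each term with $j<J$ contributes $O(L^2)$ nodes, and the term $j=J$ is supported on $q$ residue classes modulo $\Lambda_M$. Since $\Lambda_M\ge\sqrt M/(2L^2)$, we obtain:

**(N)** The nodes occupy $O(L^2\log n)$ residue classes modulo $\Lambda_M$. An interval of length $O(L\sqrt M)$ contains $O(L^3)$ points of each residue class, and $O(L^3)$ nodes.

On $\mathbb N^d$, put $\nu_M(z)=\prod_i\nu_M(z_i)$.

Call $f:\mathbb N^d\to[0,1]$ *$M$-smooth* if it is supported in a box of side $O(n)$ and, for every fixed $K$ and every $i$,
$$\partial_i^Kf(z)=O\big((L/\rho)^K\big)\qquad\text{whenever }L^2\le\rho\le\sqrt M\text{ and }z_i\ge\rho.$$
The constants are uniform over the functions considered.

**Lemma 7.** *If $f$ is $M$-smooth, then $\sum_z\nu_M(z)f(z)-\sum_zf(z)$ is negligible.*

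*Proof.* First let $d=1$, and use the second expression in (6). Along each residue class modulo $q$, the sequence $\phi_j-\phi_{j-1}$ has period $2^j$, mean zero, and absolute value at most $2^j$. A mean-zero sequence of period $2^j$ is the difference sequence of another such sequence, whose supremum norm is at most $2^j$ times larger. Summing by parts $K$ times gives
$$\Big|\sum_z(\phi_j-\phi_{j-1})\chi_jf\Big|\le2^{j(K+1)}\sum_z|\partial^K(\chi_jf)| .$$
The summand on the right vanishes unless $z\ge2^{j-1}L^2$. By the Leibniz rule and smoothness with $\rho=2^{j-1}L^2$, it is $O((2^jL)^{-K})$. The right side is thus $O(n2^jL^{-K})$. As $K$ is arbitrary, the sum over $j$ is negligible.

For general $d$, introduce the weights one coordinate at a time. Summing over the other coordinates multiplies the error by $n^{O(1)}$. ∎

### 3.3 Proof of Theorem 5

Let $(m_0,x_0)$ be the input. If $m_0\le L^4$, use dynamic programming.

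Otherwise, $y\mapsto G_{m_0}(x_0,y)g(y)$ is $m_0$-smooth. This follows from Lemma 6, because $\kappa_i^{y_i}$ is either constant or negligible for $y_i\ge L^2$. By Lemma 7 and (F1), up to a negligible error,
$$Z(m_0,x_0)=\sum_{|y-x_0-m_0v|\le L\sqrt{m_0}}\nu_{m_0}(y)\,G_{m_0}(x_0,y)\,g(y).$$
By (N), this sum requests $O(L^{3d})$ values of $G$. We say that these requests have depth $0$.

Split a word of length $m$ at the letter that covers the length interval $[\lfloor m/2\rfloor,\lfloor m/2\rfloor+1]$. With $m'=\lfloor m/2\rfloor-j$ and $m''=m-m'-\ell_s$, this gives
$$G_m(x,y)=\sum_s\sum_{j=0}^{\ell_s-1}p_s\sum_{z\ge t_s}G_{m'}(x,z)\,G_{m''}(z+\Delta_s,y). \tag{7}$$
Put $M=m_0/2^r$. A request $(m,x,y)$ of depth $r$ will have $m=M+O(1)$, and is processed as follows.

1. If $x$ or $y$ is outside $\mathbb N^d$, or $|y-x-mv|>L\sqrt M$, return $0$.
2. For each $i$ with $x_i\ge2L\sqrt M$, subtract from both $x_i$ and $y_i$ the largest multiple of $\Lambda_M$ that keeps $x_i\ge2L\sqrt M$. If the resulting request has already been answered at this depth, return the stored answer.
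3. If $M\le L^4$, compute the answer by dynamic programming, in time $L^{O(1)}$.
4. Otherwise use (7), with each inner sum replaced by the $\nu_M$-weighted sum over the nodes $z\ge t_s$ with $|z-x-m'v|\le L\sqrt M$. The values of $G$ needed are requests of depth $r+1$.

We compute with $\lceil\log^2n\rceil$ fractional bits. The tests involving $v$ need only be accurate to within an additive error 1.

*Accuracy.* Step 1 makes a negligible error by (F1). So does Step 2. Indeed, translation affects the legality of a word only if it descends by at least $2L\sqrt M-t_*$ in a translated coordinate, and $v\ge0$.

In Step 4, both factors in (7) are $M$-smooth functions of $z$, by Lemma 6 applied with $\rho/2$. The indicator of $z\ge t_s$ does not depend on $z_i$ once $z_i\ge L^2$. The whole summand is therefore $M$-smooth. By Lemma 7 and (F1), the quadrature and the truncation make negligible errors.

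Lemma 7 and (1) also show that the $\nu_M$-weighted sum of either factor alone is at most 2. Since the weights are nonnegative, the largest error $\epsilon_r$ at depth $r$ satisfies
$$\epsilon_r\le4\ell_*\epsilon_{r+1}+n^{O(1)}\epsilon_{r+1}^2+\zeta .$$
Here $\zeta$ is negligible, includes rounding, and bounds the error at the last depth $r_*\le\log n$. Downward induction gives $\epsilon_r\le(6\ell_*)^{r_*-r}\zeta\le n^{O(1)}\zeta$, which is negligible.

*Running time.* Each coordinate of a request of depth $r$ originates from $x_0$ or from a node of depth at most $r$, possibly shifted by some $\Delta_s$. It has since been translated only by multiples of earlier or current periods, and all of these are multiples of $\Lambda_M$. By (N), the coordinates at depth $r$ therefore lie in $O(L^2\log^2n)$ residue classes modulo $\Lambda_M$.

After Step 2, both $|x|$ and $|y-Mv|$ are $O(L\sqrt M)$. So there are $O((L^5\log^2n)^{2d})$ distinct translated requests at each depth. Each makes $O(L^{3d})$ further requests. Storing the answers in a balanced search tree gives total time $L^{O(1)}$. ∎

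## 4. The sampler

Choose a small rational $\delta\le1/20$, depending on the model and on $\varepsilon$. Then choose a large integer $C$. Put
$$B=\lfloor\delta\log_{|S|}n\rfloor,\qquad N=|S|^B\le n^\delta,\qquad h=\lceil n^{6\delta}\rceil,\qquad W=2^{\lceil C\log n\rceil}.$$
The *blocks* $u_1,\dots,u_N$ are the words with $B$ letters.

By the *recursive method* we mean computing the exact rational weights of completions by dynamic programming and then drawing the letters one at a time. It is exact, works from left to right, and takes polynomial expected time. We use it when $n$ is below a constant.

### 4.1 Rounds

The path is produced in rounds. Let $(m,x)$ be the state when a round is due to begin.

- If $m<h$, we enter the *final phase* instead.
- If $m\ge h$ and $x\ge h\mathbf 1$, the round is *deep* and consists of $\lceil n^\delta\rceil$ blocks.
- Otherwise the round is *shallow* and consists of one block.

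This schedule is a function of the path alone. A round has at most $n^{2\delta}$ letters. Hence $m\ge h/2$ up to the start of the final phase, and in a deep round every block is legal.

Before a block, at state $\xi$, define
$$P_j=\sum_{i\le j}\mathbb 1[u_i\text{ legal}]\;p(u_i)Z(\xi u_i),\qquad0\le j\le N.$$
Then $P_N=Z(\xi)$, and $F_j=P_j/P_N$ is the distribution function of the block law $\pi_\xi$ in (2).

**Lemma 8.** *After $O(n^{2\delta})$ preprocessing, one can compute numbers $\tilde P_j$ with $|\tilde P_j-P_j|\le W^{-3}$, determined by the path so far. A shallow round takes time $O(n^{2\delta})$ for all $j$. A deep round takes time $O(n^\delta)$ at its start, then $O(1)$ per block and per requested value.*

*Proof.* In a shallow round, apply Theorem 5 with $\eta=\delta$ to each term.

Suppose a deep round starts at $\xi_0$. Let $a$ be the count vector of the letters produced so far in the round, and let $a(u)$ be that of a block $u$. Lemma 4 and Vandermonde's identity give
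$$P_j=\sum_{\|\alpha\|<K}D^\alpha Z(\xi_0)\sum_{\beta\le\alpha}\binom a{\alpha-\beta}\Big[\sum_{i\le j}p(u_i)\binom{a(u_i)}\beta\Big]+O(n^{-\delta K}).$$
Choose a constant $K>3C/\delta$. The bracketed sums are tabulated in advance, together with the letters and the count vector of every block. The $O(1)$ numbers $D^\alpha Z(\xi_0)$ are computed at the start of the round by Theorem 5.

The formula has $O(1)$ terms, and all its factors are polynomially bounded. It can therefore be evaluated to the required accuracy in constant time with numbers of $O(\log n)$ bits. ∎

### 4.2 Drawing a block

We keep integers $0\le V<R$, initially $V=0$ and $R=1$. Each block is drawn as follows.

1. Repeat $(V,R)\leftarrow(2V+\text{a fresh bit},\,2R)$ as often as needed to obtain $W\le R<2W$. The bits are fetched in one batch.
2. If $\tilde P_N<2/W$, set all $I_j=\varnothing$ and go to *rescue*.
3. Let $b_j$ be the integer nearest to $R\tilde P_j/\tilde P_N$, and let $I_j=\mathbb Z\cap[b_{j-1}+1,\,b_j-1)$. If $V\in I_j$ for some $j$, output $u_j$ and set $(V,R)\leftarrow(V-b_{j-1}-1,\,|I_j|)$. Otherwise go to rescue.

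The $b_j$ are computed only on demand; Section 5.3 explains how $j$ is found.

In Step 3 we have $|\tilde P_j/\tilde P_N-F_j|\le2W^{-3}/\tilde P_N\le W^{-2}$, so $|b_j-RF_j|\le1$. Consequently
$$I_j\subseteq[RF_{j-1},RF_j),\qquad R\pi_\xi(u_j)-4\le|I_j|\le R\pi_\xi(u_j). \tag{8}$$
In particular, the $I_j$ are disjoint subsets of $[0,R)$.

**Rescue.** Compute the rational numbers $\pi_\xi(u_j)$ exactly by dynamic programming. Using fresh bits, draw the next block with probability proportional to $\pi_\xi(u_j)-|I_j|/R$. Complete the path by the recursive method.

### 4.3 The final phase

Let $\xi=(m,x)$ be the state, so that $h/2\le m<h$. Let $\pi$ be the conditional law of the whole remaining word $\tau$.

Approximate $Z(\xi)$ within $W^{-3}$. If the result is below $2/W$, finish by the recursive method; this also counts as a rescue. Otherwise $Z(\xi)\ge1/W$, and for large $n$
$$z_\tau:=R\pi(\tau)\le2W^2(\max_sp_s)^{h/(2\ell_*)}<1 .$$

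We now run a Knuth–Yao forest with $R$ roots, starting at root $V$. This uses up the $\Theta(\log n)$ bits still stored in $V$. Let $\mathcal L_k$ be the list of those $\tau$ for which the $k$-th binary digit of $z_\tau$ is 1, using terminating expansions where possible. For $k=1,2,\dots$:

1. Set $V\leftarrow2V+\text{a fresh bit}$.
2. If $V<|\mathcal L_k|$, output entry $V$ of $\mathcal L_k$, counting from 0, and stop. Otherwise set $V\leftarrow V-|\mathcal L_k|$.

**Lemma 9.** *If $V$ is initially uniform on $\{0,\dots,R-1\}$, this procedure outputs $\tau$ with law $\pi$ and reads at most $H(\pi)-\log R+2$ bits on average. Its memory and expected time are $h^{O(1)}$, with an exponent depending only on the model.*

*Proof.* Let $R_k=\sum_\tau\{2^kz_\tau\}$, where braces denote fractional parts. Then $R_0=R$ and $R_k=2R_{k-1}-|\mathcal L_k|\ge0$.

By induction, for each integer in $[0,R_k)$, the procedure passes level $k$ with that value of $V$ with probability $2^{-k}/R$. Each entry of $\mathcal L_k$ is output at level $k$ with the same probability. Summing over $k$, the word $\tau$ has probability $z_\tau/R=\pi(\tau)$.

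Given $\tau$, the stopping level has law $r_k=2^{-k}/z_\tau$ on those $k$ with $\tau\in\mathcal L_k$. Its mean is
$$\sum_kk\,r_k=\log(1/z_\tau)+H(r). \tag{9}$$
Each nonzero mass of $r$ is at least the sum of all later ones. So the rank $i\ge1$ of the chosen mass has mean at most 2. Gibbs' inequality against the law $(2^{-i})_{i\ge1}$ gives $H(r)\le2$. Averaging (9) over $\tau$ proves the bound on bits.

For a valid completion, $\pi(\tau)$ depends only on its count vector, and there are $h^{O(1)}$ count vectors. For each of them, dynamic programming over its subvectors counts and unranks the legal completions, since a subvector determines the position. Order $\mathcal L_k$ by count vector and then lexicographically, and keep $\{2^kz_\tau\}$ as one rational number per count vector. All integers involved have $O(h)$ bits. Each level takes time $h^{O(1)}$, and the expected number of levels is $O(h)$. ∎

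## 5. Proof of Theorem 1

### 5.1 Exactness and the cost of rescue

The following invariant holds before each block and before the final phase. Given the output so far and that no rescue has occurred, $R$ is determined and $V$ is uniform on $\{0,\dots,R-1\}$. Indeed, appending fair bits preserves uniformity, and so does conditioning on $V\in I_j$, since $I_j$ is determined by the earlier output.

The block $u_j$ is therefore output directly with probability $|I_j|/R$, and through rescue with probability $\pi_\xi(u_j)-|I_j|/R$. The total is $\pi_\xi(u_j)$. The recursive method and the final phase also use the exact conditional laws. Hence the output has law $\mu_n$. Item 1 holds by construction.

Let $f$ be the probability of a rescue. By (8), a rescue in Step 3 has probability at most $4N/W$ per block. Any other rescue requires the path to visit a state with $Z\le3/W$.

A legal prefix $\sigma$ leading to $\xi$ has probability $p(\sigma)Z(\xi)/Z(n,0)$, and the prefixes of any one length have total $p$-weight at most 1. Lemma 2 now gives
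$$f\le\frac{4Nn+3(n+1)n^{A_0}}W .$$
Given that a rescue occurs, the expected time and number of bits of the whole run are $O(n^{C_2})$, where the exponent $C_2$ does not depend on $C$. Choose $C$ so large that $fn^{C_2}=O(n^{-A})$. Runs with a rescue then contribute $O(n^{-A})$ to both expectations.

### 5.2 Random bits

Let $\sigma$ range over the prefixes at which the schedule enters the final phase. Every path has exactly one such prefix. Let $\mu(\sigma)$ be its probability and $\pi_\sigma$ the law of its completion. The chain rule gives
$$H(\mu_n)=\sum_\sigma\mu(\sigma)\Big(\log\frac1{\mu(\sigma)}+H(\pi_\sigma)\Big).$$

Let $\mu'(\sigma)\le\mu(\sigma)$ be the probability that the run has prefix $\sigma$ and no rescue. Thus $\sum_\sigma\mu'(\sigma)=1-f$. If $\mu'(\sigma)>0$, then $\sigma$ determines both the number $t$ of bits read before the final phase and the value of $R$ at that time. Moreover,
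$$\mu'(\sigma)=R\,2^{-t}.$$
Indeed, $R2^{-t}$ starts at 1 and is unchanged by Step 1. Step 3 multiplies it by $|I_j|/R$, which is the conditional probability of that outcome.

By Lemma 9, the runs without rescue contribute at most
$$\sum_\sigma\mu'(\sigma)\big(t-\log R+H(\pi_\sigma)+2\big)=\sum_\sigma\mu'(\sigma)\Big(\log\frac1{\mu'(\sigma)}+H(\pi_\sigma)+2\Big)$$
to the expected number of bits. Using $\mu'\le\mu$ and then $\ln x\le x-1$, this is at most
$$H(\mu_n)+2+\sum_\sigma\mu'(\sigma)\log\frac{\mu(\sigma)}{\mu'(\sigma)}\le H(\mu_n)+2+f\log e .$$
This proves item 2.

### 5.3 Time and memory

We must find $j$ in Step 3 in constant average time. Let $F^0_j=\sum_{i\le j}p(u_i)$ and $T=\lceil n^{3\delta}\rceil\le W$. For each $0\le i<T$, tabulate an index $j$ with
$$F^0_{j-1}-1/T\le i/T\le F^0_j+1/T.$$
In Step 3, first test the index stored at $i=\lfloor TV/R\rfloor$. If it fails, scan all $N$ indices.

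Let $\gamma(\xi)$ be the total variation distance between $\pi_\xi$ and $p$ on blocks, so that $|F_j-F_j^0|\le\gamma(\xi)$. The first test succeeds whenever $V/R$ is farther than $\gamma(\xi)+3/T$ from every $F^0_j$. The expected cost of scanning at $\xi$ is therefore $O(N^2(\gamma(\xi)+1/T))$.

Let $\xi_0,\dots,\xi_k$ be the states of a $\mu_n$-path at block boundaries up to the final phase. Here $k\le n$ is a stopping time. By (2), the relative entropies telescope:
$$\mathbb E\sum_{i<k}\mathrm{KL}(\pi_{\xi_i}\,\|\,p)=\mathbb E\sum_{i<k}\ln\frac{Z(\xi_{i+1})}{Z(\xi_i)}\le\ln\frac1{Z(n,0)}\le A_0\ln n .$$
Pinsker's inequality and Cauchy–Schwarz give $\mathbb E\sum_{i<k}\gamma(\xi_i)=O(\sqrt{n\log n})$.

The expected costs outside rescue are thus as follows.

| Part | Expected word operations |
|---|---|
| Tables | $O(n^{4\delta})$ |
| Deep rounds, without scans (Lemma 8) | $O(n/B)$ |
| Scans | $O\big(N^2(\sqrt{n\log n}+n/T)\big)=O(n^{1-\delta})$ |
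| Shallow rounds (Lemmas 3 and 8) | $O(n^{1/2+8\delta}\log^2n)$ |
| Final phase (Lemma 9) | $n^{O(\delta)}$ |

The number of bits to fetch in Step 1 is obtained from $\lfloor\log R\rfloor$, which takes $O(1)$ table lookups. For small $\delta$, the total is $O(n/\log n)$. Without a rescue the memory is $n^{O(\delta)}$, which is $O(n^\varepsilon)$ for small $\delta$.

For bit operations, split each word into $O(1)$ digits of $\lfloor(\delta/4)\log n\rfloor$ bits. Tabulate products of digits and divisions of two digits by one. Schoolbook arithmetic then performs each word operation with $O(1)$ additions and table accesses, at a cost of $O(\log n)$ bit operations. This proves items 3 and 4, and completes the proof of Theorem 1. ∎

## 6. Optimality

A time factor below 1 is impossible, since the output must be written. The bounds on time and random bits are also sharp.

**Proposition 10.**

1. *For every model in Theorem 1, an exact sampler needs $\Omega(n/\log n)$ word operations and $\Omega(n)$ bit operations on average.*
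2. *For uniform Motzkin or Schröder paths, whether positive paths or excursions, every exact sampler satisfies*
$$\limsup_n\big(\mathbb E[\text{fair bits read}]-H(\mu_n)\big)\ge2 .$$

*Proof.* By (3), $\mu_n(\omega)\le n^{A_0}(\max_sp_s)^{n/\ell_*}$, so $H(\mu_n)=\Omega(n)$. A sampler must read that many bits on average, and a word operation reads $O(\log n)$ of them. This proves the first claim.

Knuth and Yao [17] proved that the least expected number of bits needed for a law $\pi$ is $\sum_\tau\sum_kk2^{-k}\,\mathrm{bit}_k(\pi(\tau))$, where $\mathrm{bit}_k$ denotes the $k$-th binary digit. For the uniform law on $M$ objects, the computation (9) turns this into $\log M+H(r)$, where $r$ is the normalized binary expansion of $1/M$.

Suppose the fractional part of $\log M$ tends to $0$ through positive values. Then the first run of ones in $1/M$ becomes arbitrarily long. The successive masses of $r$ tend to $\frac12,\frac14,\dots$, so $\liminf H(r)\ge2$ by Fatou's lemma.

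Let $M_n$ be the number of paths. Along even $n$, the classical asymptotics give $M_{n+2}/M_n\to9$ for Motzkin paths and $M_{n+2}/M_n\to3+2\sqrt2$ for Schröder paths. Both limits have irrational binary logarithms. A sequence whose increments converge to an irrational number is dense modulo 1, because it follows arbitrarily long orbits of an irrational rotation arbitrarily closely. So the fractional part of $\log M_n$ tends to $0$ through positive values along a subsequence. ∎
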